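\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,url,xspace}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}

\newcommand{\Prop}{\mathtt{Prop}}
\newcommand{\Set}{\mathtt{Set}}
\newcommand{\Type}{\mathtt{Type}}
\newcommand{\Ind}{\mathtt{Ind}}
\newcommand{\case}{\mathtt{case}}
\newcommand{\fix}{\mathtt{fix}}
\newcommand{\Nat}{\mathtt{nat}}
\newcommand{\Succ}{\mathtt{S}}
\newcommand{\Id}{\mathtt{Id}}
\newcommand{\refl}{\mathtt{refl}}
\newcommand{\elim}{\mathsf{elim}}
\newcommand{\both}{\mathsf{both}}
\newcommand{\fold}{\mathsf{fold}}
\newcommand{\rec}{\mathrm{rec}}
\newcommand{\tr}[1]{\llbracket #1\rrbracket}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\coq}{\textsf{Coq}\xspace}
\newcommand{\cic}{\textsf{CIC}\xspace}
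\newcommand{\cicr}{\ensuremath{\mathsf{CIC}_{\mathsf{r}}}\xspace}
\newcommand{\infr}[3]{\dfrac{#2}{#3}\;\textsc{(#1)}}

\title{Impredicative Parametricity through One Derived Eliminator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Keller and Lasson's abstraction theorem equips a refinement of the
  Calculus of Inductive Constructions with parametricity relations
  valued in $\Prop$. Its difficult part is large elimination: the
  relation of a data type is an inductive proposition, which may not be
  analyzed in order to build a type. We confine this difficulty to one
  lemma. For a small data type, the forbidden case analysis is
  definable, with its dependent type and its computation rule. Large and
  small eliminations are then translated by the same clause, and one
  induction covers both. The proof needs no inversion or discrimination
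  lemma, no axiom and no normalization. The published treatment of
  fixpoints requires a repair. We prove the theorem for all guarded
  fixpoints if conversion may unfold them freely, and under a regularity
  condition if it unfolds them only on constructors.
\end{abstract}

\section{Introduction}

The proof assistant \coq implements the Calculus of Inductive
Constructions (\cic), a type theory in which programs, statements and
proofs share one language. Statements live in the impredicative sort
$\Prop$. Since proofs are meant to be erasable, a program or a type may
be defined by cases on a proof only in a few harmless situations.

Parametricity goes back to Reynolds~\cite{Reynolds}. It attaches a
relation to each type, and its \emph{abstraction theorem} says that
well-typed terms respect these relations, which is the source of Wadler's
free theorems~\cite{Wadler}. Bernardy, Jansson and
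Paterson~\cite{BJP10,BJP12} expressed it as a translation $\tr{\cdot}$ of
dependent type theory into itself. Keller and Lasson~\cite{KL} then
placed the relations between programs in $\Prop$, by working in a
refinement \cicr of \cic. Their main theorem states that
$\Gamma\vdash A:B$ entails $\tr\Gamma\vdash\tr A:\tr B\,A\,A'$, provided
that types are computed by cases only on \emph{small} inductive
definitions.

These \emph{large eliminations} are the obstacle. A case analysis on $M$
should become a case analysis on $\tr M$, but $\tr M$ is a proof. Keller
and Lasson show on an example how to analyze $M$ and $M'$ instead, with
inversion lemmas when the constructors agree and discrimination lemmas
when they differ. A general argument must also deal with indices,
dependent return types, conversion and recursion. Anand and
Morrisett~\cite{AM} obtain a general translation by redefining the
relations of data types as recursive functions that carry equality
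constraints on indices.

In this paper, we keep the inductive relations and the clause that
translates small eliminations, and we \emph{define} the missing case
analysis on $\tr M$ (Lemma~\ref{lem:key}). The definition ignores the
type that it has to produce. It takes its input apart and returns a
rebuilt copy of the input, together with a result for that copy. That the
copy equals the original is a proposition, so it follows from an
\emph{allowed} case analysis on $\tr M$, each branch of which is
reflexivity. One transport concludes. Indices are never unified, and large
elimination adds no case to the proof of the abstraction theorem.

One point of the statement has to be corrected. The clause of~\cite{KL}
for fixpoints identifies a fixpoint with its unfolding, which the
reduction rule of~\cite{KL} does not permit (Section~\ref{sec:why}). We
treat two repairs together. If the identification is granted, the theorem
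holds for all guarded fixpoints. If the reduction rule is kept, it holds
with a corrected clause for the fixpoints that we call regular. We make
no claim about irregular fixpoints under that rule.

Sections~\ref{sec:calculus} and~\ref{sec:inductive} recall the calculus.
Section~\ref{sec:param} proves the theorem, first without inductive
types, then with them, then with large elimination.
Section~\ref{sec:example} gives an example, and Section~\ref{sec:related}
compares the proof with earlier work.

\section{\cicr: the refined calculus}\label{sec:calculus}

\subsection{Terms and telescopes}

The sorts are $\Prop$, $\Set_i$ for $i\geq0$, and $\Type_i$ for $i\geq1$.
The level $|s|$ of a sort is its subscript, with $|\Prop|=0$. We put
$s^+=\Type_{|s|+1}$, and write $s<t$ if $|s|<|t|$ and the two sorts are
both in the $\Set$ hierarchy or both in the $\Type$ hierarchy. Terms are
\[
  A,B \;::=\; x \mid s \mid \forall x:A.B \mid \lambda x:A.B \mid A\,B ,
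\]
up to renaming of bound variables. Reduction is written $\rhd$ and
conversion $\equiv$. Both are untyped.

A \emph{telescope} $\Theta$ is a list of declarations
$x_1:A_1,\dots,x_n:A_n$. We write $\forall\Theta.B$ and $\lambda\Theta.B$
for iterated binders. As an argument, $\Theta$ stands for its list of
variables. If $\sigma$ is a list of $n$ terms, $B[\sigma]$ is the result
of substituting it for these variables. The list is an \emph{instance} of
$\Theta$, written $\sigma:\Theta$, if its $i$-th term has type
$A_i[\sigma]$ for each $i$.

\subsection{Typing}

The rules are in Figure~\ref{fig:rules}. Rule \textsc{(Prod)} merges the
three product rules of~\cite{KL}, to which it is equivalent in the
presence of \textsc{(Cum)}. A \emph{type} is a term typed by a sort.

\begin{figure}[t]
\begin{gather*}
  \infr{Ax}{}{\vdash s:s^+}\qquad
  \infr{Var}{\Gamma\vdash A:s}{\Gamma,x:A\vdash x:A}\qquad
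  \infr{Weak}{\Gamma\vdash M:B\quad\Gamma\vdash A:s}{\Gamma,x:A\vdash M:B}
  \\[1.5ex]
  \infr{Conv}{\Gamma\vdash M:A\quad\Gamma\vdash B:s\quad A\equiv B}
             {\Gamma\vdash M:B}\qquad
  \infr{Cum}{\Gamma\vdash M:\forall\Theta.s\quad s<t}
            {\Gamma\vdash M:\forall\Theta.t}
  \\[1.5ex]
  \infr{Prod}{\Gamma\vdash A:s\quad\Gamma,x:A\vdash B:t\quad
              t=\Prop\text{ or }|s|\leq|t|}
             {\Gamma\vdash\forall x:A.B:t}
  \\[1.5ex]
  \infr{Abs}{\Gamma,x:A\vdash M:B}{\Gamma\vdash\lambda x:A.M:\forall x:A.B}
  \qquad
  \infr{App}{\Gamma\vdash M:\forall x:A.B\quad\Gamma\vdash N:A}
            {\Gamma\vdash M\,N:B[N/x]}
\end{gather*}
\caption{\cicr without inductive types ($x$ is fresh for $\Gamma$)}
\label{fig:rules}
\end{figure}

\section{Inductive types}\label{sec:inductive}

\subsection{Definitions and case analysis}

In an inductive definition $\Ind^p(I:A,\;c_1:C_1,\dots,c_k:C_k)$, we have
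\[
  A\equiv\forall\Pi\,Y.\,s,\qquad
  C_j\equiv\forall\Pi\,Z_j.\,I\,\Pi\,\gamma_j ,
\]
where $s$ is $\Prop$ or some $\Set_i$. The telescope $\Pi$ lists the $p$
parameters, $Y$ the indices, and $Z_j$ the arguments of $c_j$. The
definition is \emph{valid} if its names are fresh and, reading $I$ as a
variable:
\begin{itemize}
\item $A$ is a type, each $C_j$ is a type in the context $I:A$, and
  $I:A,\Pi\vdash\forall Z_j.\,I\,\Pi\,\gamma_j:s$;
\item each type in $Z_j$ either does not mention $I$, or is convertible
  to some $\forall\Theta.\,I\,\pi\,\gamma$ with $I$ absent from
  $\Theta,\pi,\gamma$ (strict positivity).
\end{itemize}
Arguments of the second kind are \emph{recursive}, and form the set
$\rec(Z_j)$. A valid definition adds the axioms $\vdash I:A$ and
$\vdash c_j:C_j$. We group an element with its indices:
\[
  \Delta=(Y,\;a:I\,\Pi\,Y),\qquad \delta_j=(\gamma_j,\;c_j\,\Pi\,Z_j):\Delta .
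\]
When actual parameters $\pi$ are given, they are tacitly substituted for
$\Pi$ in $\Delta$, $Z_j$ and $\delta_j$. Case analysis then obeys
\begin{gather*}
  \infr{Case}{\Gamma\vdash M:I\,\pi\,\gamma\quad
              \Gamma\vdash T:\forall\Delta.r\quad
              (\Gamma\vdash F_j:\forall Z_j.\,T\,\delta_j)_j}
             {\Gamma\vdash\case_I(M;\pi;T;\vec F):T\,\gamma\,M}
  \\[1ex]
  \case_I(c_j\,\pi_0\,\mu;\pi;T;\vec F)\;\rhd\;F_j\,\mu .
\end{gather*}
As in \coq, reduction does not compare $\pi_0$ with $\pi$. They are
convertible in well-typed terms.

A definition is \emph{small}~\cite{Paulin} if all the types in the $Z_j$
have sort $\Prop$ or $\Set_i$. It is a \emph{singleton} if $s=\Prop$,
$k\leq1$, and all these types have sort $\Prop$. In \textsc{(Case)},
$r=\Prop$ is always allowed, and $r=\Set_i$ is allowed for singletons and
for definitions in $\Set$. The elimination is \emph{large} if
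$r=\Type_i$. In the system $\vdash_0$, no definition admits large
elimination. In the system $\vdash_1$, the singletons and the small
definitions in $\Set$ admit it. The symbol $\vdash$ stands for either
system.

\subsection{Fixpoints}\label{sec:fix}

We write $\fix\,(f:\forall\Xi.B).\lambda\Xi.N$ in the style of \coq, as
$F=(\fix\ f\,\Xi:B:=N)$. The last declaration of $\Xi$ is the recursive
argument $x:I\,\pi\,\gamma$. If we name an earlier variable as the
recursive argument, the binders after it are understood to belong to $B$
and $N$. The typing rule is
\[
  \infr{Fix}{\Gamma,\Xi\vdash B:r\qquad
             \Gamma,f:\forall\Xi.B,\Xi\vdash N:B\qquad
             N\text{ is $\emptyset$-guarded}}
            {\Gamma\vdash F:\forall\Xi.B}.
\]
For the guard, \cite{KL} refers to Gim\'enez~\cite{Gimenez}, whose
condition we use in the following form. Let $V$ be a set of variables,
thought of as smaller than $x$. The \emph{$V$-guarded} terms for
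$(f,x,I)$ are generated by three rules.
\begin{description}
\item[(G1)] A term other than the variable $f$ is $V$-guarded if its
  immediate subterms are.
\item[(G2)] $f\,\sigma$ is $V$-guarded if $\sigma$ is a list of
  $V$-guarded terms, of the length of $\Xi$, whose last term has its head
  variable in $V$.
\item[(G3)] $\case_I(M;\pi;T;(\lambda Z_j.N_j)_j)$ is $V$-guarded if
  $M,\pi,T$ are, $M$ has its head variable in $V\cup\{x\}$, and each
  $N_j$ is $(V\cup\rec(Z_j))$-guarded, as are the types annotating the
  binders $Z_j$.
\end{description}
Terms without $f$ are guarded. By induction on these rules, guardedness
is preserved by enlarging $V$, by substituting guarded terms for
variables outside $V\cup\{f,x\}$, and by reduction.

We consider two variants of the calculus. In the \emph{free} variant,
$F\rhd\lambda\Xi.N[F/f]$ without condition. It contains every derivation
of the corresponding system of~\cite{KL}. In the \emph{lazy} variant, we
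keep the rule of~\cite{KL}: $F\,\sigma\rhd(\lambda\Xi.N[F/f])\,\sigma$
only when the recursive argument in $\sigma$ is some $c_j\,\pi_0\,\mu$.
There we also require fixpoints to be \emph{regular}:
\begin{description}
\item[(R1)] The indices of $x$ are variables bound by the fixpoint.
  Precisely, $\Xi$ is a prefix $\Phi$ followed by an interleaving of
  $\Delta$ with a telescope $\Psi$, and $\pi$ mentions no variable of
  $\Xi$ outside $\Phi$. Here $\Delta$ is read up to conversion, with $x$
  for $a$, and $\Phi$ ends where $\Delta$ starts.
\item[(R2)] Recursion into $\Type$ counts as a large elimination: if
  $r=\Type_i$, then $I$ admits large elimination.
\end{description}
The usual recursion and induction schemes are regular. The shape (R1) is
stable under substitution and reduction. By confluence, we may therefore
confine lazy conversion to terms whose fixpoints have this shape.

\subsection{Basic properties}\label{sec:basic}

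We take for granted the elementary metatheory of such systems, whose
proofs~\cite{Barendregt,Luo,MetaCoq} depend neither on our choice of
sorts nor on normalization:
\begin{itemize}
\item reduction is confluent and preserves typing;
\item a judgment remains derivable after renaming variables, substituting
  an instance, or passing to a valid context that contains the same
  declarations up to conversion (thinning);
\item if $\Gamma\vdash M:B$, then $\Gamma$ is valid, $B$ is a type, and
  the premises of the rule for the outermost construct of $M$ are
  derivable (generation).
\end{itemize}
We add to \textsc{(Cum)}, \textsc{(Abs)}, \textsc{(App)}, \textsc{(Case)}
and \textsc{(Fix)} the premise that the type in the conclusion has a
sort. This does not change derivability, since the usual proof that $B$
is a type, carried out in the enriched system, derives the new premise
from the others.

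\section{Relational parametricity}\label{sec:param}

\subsection{The calculus without inductive types}

This subsection is the argument of~\cite{BJP10,KL}. To each variable $x$
we attach fresh variables $x'$ and $x_R$, and $A'$ is $A$ with all its
variables primed. Let $\hat s=s$ if $s$ is some $\Type_i$, and
$\hat s=\Prop$ otherwise.

\begin{dfn}[Translation]
Write $\ov M$ for the list $M,M',\tr M$, and $\ov\sigma$ for the
concatenation of these triples over a list $\sigma$. A context or
telescope is translated declaration by declaration.
\begin{align*}
  \tr{x:A}&=(x:A,\;x':A',\;x_R:\tr A\,x\,x')\\
  \tr x&=x_R\\
  \tr s&=\lambda(X:s)(X':s).\,X\to X'\to\hat s\\
  \tr{\forall x:A.B}&=\lambda(g:\forall x:A.B)(g':\forall x':A'.B').\,
      \forall\tr{x:A}.\,\tr B\,(g\,x)\,(g'\,x')\\
  \tr{\lambda x:A.M}&=\lambda\tr{x:A}.\,\tr M\\
  \tr{M\,N}&=\tr M\,\ov N
\end{align*}
\end{dfn}

Iterating these clauses gives $\tr{M\,\sigma}=\tr M\,\ov\sigma$,
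$\tr{\lambda\Theta.M}=\lambda\tr\Theta.\tr M$, and
\begin{equation}\label{eq:prod}
  \tr{\forall\Theta.B}\,M\,M'\;\rhd^*\;
  \forall\tr\Theta.\,\tr B\,(M\,\Theta)\,(M'\,\Theta').
\end{equation}

Call an operation on terms \emph{uniform} if, up to conversion, it
inserts its arguments into a fixed pattern. The operation may perform
substitutions, since these are convertible to $\beta$-redexes.

\begin{lem}[Substitution and conversion]\label{lem:conv}
We have $\tr{A[\sigma]}\equiv\tr A[\ov\sigma]$, and $A\equiv B$ implies
$\tr A\equiv\tr B$.
\end{lem}

\begin{proof}
Priming commutes with substitution and reduction. The first claim holds
for variables, and every other clause is uniform in the triples $\ov C$
of the immediate subterms $C$, so it holds by induction. Uniformity also
reduces the second claim to a redex at the root, where
$\tr{(\lambda x:A.M)\,N}\rhd^*\tr M[\ov N]\equiv\tr{M[N/x]}$.
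\end{proof}

\begin{thm}[Abstraction without inductive definitions]\label{thm:core}
If $\Gamma\vdash A:B$, then in the context $\tr\Gamma$ we have $A:B$,
$A':B'$ and $\tr A:\tr B\,A\,A'$.
\end{thm}

\begin{proof}
Since $\vdash\hat s:s^+$ and $|s|\leq|s^+|$, we have
$\vdash\tr s:s\to s\to s^+$. Thus $\tr s\,A\,A'$ is a type whenever $A$
and $A'$ have sort $s$, and for $B=s$ the third conclusion is equivalent
to
\begin{equation}\label{eq:rel}
  \tr\Gamma\vdash\tr A:A\to A'\to\hat s .
\end{equation}
We argue by induction on the derivation. In each case with premises, the
induction hypothesis shows that the translated context is valid,
using~\eqref{eq:rel} for \textsc{(Var)} and \textsc{(Weak)}. The first
two conclusions follow by renaming and thinning. If a premise gives a
sort to $B$, then $\tr B\,A\,A'$ is a type by~\eqref{eq:rel}, so the
third conclusion need only be checked up to conversion.
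\begin{description}
\item[\normalfont\textsc{(Ax)}] The judgment
  $\vdash\tr s:s\to s\to s^+$ is~\eqref{eq:rel}.
\item[\normalfont\textsc{(Var)}, \textsc{(Weak)}] Use the same rules in
  the translated context.
\item[\normalfont\textsc{(Conv)}] Use Lemma~\ref{lem:conv}.
\item[\normalfont\textsc{(Cum)}] By~\eqref{eq:prod},
  $\tr M:\forall\tr\Theta.\,M\,\Theta\to M'\,\Theta'\to\hat s$. We may
  replace $\hat s$ by $\hat t$, because $s<t$ implies $\hat s=\hat t$ or
  $\hat s<\hat t$.
\item[\normalfont\textsc{(Prod)}] The type $\tr B\,(g\,x)\,(g'\,x')$ has
  sort $\hat t$, and the types in $\tr{x:A}$ have sorts $s,s,\hat s$.
  Either $\hat t=\Prop$, or $\hat t=t$ and $|\hat s|\leq|s|\leq|t|$. The
  three products thus have sort $\hat t$, which gives~\eqref{eq:rel}.
\item[\normalfont\textsc{(Abs)}] The term $\lambda\tr{x:A}.\tr M$ has
  type $\forall\tr{x:A}.\,\tr B\,M\,M'$, a reduct of the expected type.
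\item[\normalfont\textsc{(App)}] By~\eqref{eq:prod}, $\tr M\,\ov N$ has
  type $\tr B[\ov N]\,(M\,N)\,(M'\,N')$. Conclude by
  Lemma~\ref{lem:conv}.\qedhere
\end{description}
\end{proof}

\subsection{Why do fixpoints need a repair?}\label{sec:why}

Let $F=(\fix\ f\,(n:\Nat):\Nat:=n)$. The clause of~\cite[Section~4.3]{KL}
translates it to
\[
  \fix\ f_R\,\tr{n:\Nat}:\tr\Nat\,(F\,n)\,(F\,n'):=n_R .
\]
The body has type $\tr\Nat\,n\,n'$. With lazy reduction, $n$ and $F\,n$
are distinct normal forms, so this term is ill typed. One must either let
$F$ unfold, or insert a coercion in the body. Our coercion analyzes the
recursive argument, and regularity is what makes this analysis legal.

The next example, which is not new, explains (R1). Let
\[
  G=\big(\fix\ f\,(X:\Set_0)(y:X)(q:y=y):\Nat:=0\big).
\]
Relating $(X,y,q)$ to $(\Nat,0,\refl)$ by the total relation, abstraction
for $G$ would prove $G\,X\,y\,q=0$ for every $q$. With lazy reduction we
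know no proof of this equation without an additional axiom, such as the
uniqueness of identity proofs.

\subsection{Adding inductive types}

Constants are unaffected by priming. To an inductive definition we
associate the definition $\tr I:\tr A\,I\,I$, with $3p$ parameters and
constructors $\tr{c_j}:\tr{C_j}\,c_j\,c_j$. By~\eqref{eq:prod}, these
types are convertible to
\begin{equation}\label{eq:ind}
\begin{aligned}
  &\forall\tr\Pi\,\tr Y.\;I\,\Pi\,Y\to I\,\Pi'\,Y'\to\Prop,\\
  &\forall\tr\Pi\,\tr{Z_j}.\;
    \tr I\,\tr\Pi\,\ov{\gamma_j}\,(c_j\,\Pi\,Z_j)\,(c_j\,\Pi'\,Z_j').
\end{aligned}
\end{equation}
For $\tr I$, the roles of $\Pi,\Delta,Z_j,\delta_j$ are thus played by
$\tr\Pi,\tr\Delta,\tr{Z_j},\ov{\delta_j}$. We now list all that the proof
needs from case analysis on $\tr I$.

\begin{dfn}[Eliminator]
An \emph{eliminator} for $\tr I$ is a uniform operation
$\elim_I(M_1,M_2,M_3;\pi;P;\vec H)$ together with a \emph{side}, which is
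one of the two maps $M^\flat=M$ and $M^\flat=\tr M$, subject to the
following conditions.
\begin{description}
\item[(E1) Typing.] Let $t$ be $\Prop$, or any $\Type_i$ if $I$ admits
  large elimination. If
  \[
    M_3:\tr I\,\pi\,\gamma\,M_1\,M_2,\qquad P:\forall\tr\Delta.\,t,\qquad
    H_j:\forall\tr{Z_j}.\,P\,\ov{\delta_j}\quad\text{for all }j,
  \]
  then $\elim_I(M_1,M_2,M_3;\pi;P;\vec H):P\,\gamma\,M_1\,M_2\,M_3$.
\item[(E2) Computation.]
  $\elim_I(\ov{c_j\,\pi_0\,\mu};\pi;P;\vec H)\equiv H_j\,\ov\mu$.
\item[(E3) Guard.] The operation sends $V$-guarded arguments to a
  $V$-guarded term. For a recursion over $I^\flat$, the term
  $\elim_I(\ov M;\pi;P;(\lambda\tr{Z_j}.N_j)_j)$ also obeys (G3): it is
  $V$-guarded if $\ov M,\pi,P$ are, the head of $M^\flat$ is the
  recursive argument or is in $V$, and each $N_j$ and the types of its
  binders are $(V\cup\rec(Z_j)^\flat)$-guarded.
\end{description}
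\end{dfn}

Given eliminators, we translate every case analysis, small or large, by
\begin{align*}
  \tr{\case_I(M;\pi;T;\vec F)}&=\elim_I(\ov M;\ov\pi;P;(\tr{F_j})_j),\\
  \text{where}\quad P&=\lambda\tr\Delta.\;\tr T\,\tr\Delta\;
     \case_I(a;\pi;T;\vec F)\;\case_I(a';\pi';T';\vec F').
\end{align*}
For $F=(\fix\ f\,\Xi:B:=N)$, with recursive argument $x:I\,\pi\,\gamma$,
let $\rho$ be the substitution $[F/f,F'/f']$, and put
\begin{gather*}
  U=\tr B\,(N\rho)\,(N'\rho),\qquad W=\tr B\,(F\,\Xi)\,(F'\,\Xi'),\\
  \tr F=\big(\fix\ f_R\,\tr\Xi:W:=\fold(\tr N\rho)\big),
  \quad\text{with recursive argument }x^\flat .
\end{gather*}
In the free variant, $\fold(u)$ is $u$. In the lazy variant, it is
\[
  \elim_I\Big(\ov x;\;\ov\pi;\;\lambda\tr\Delta.\forall\tr\Psi.\,U\to W;\;
    \big(\lambda\tr{Z_j}.\,(\lambda\tr\Psi\,(v:U).\,v)[\ov{\delta_j}]\big)_j
  \Big)\,\tr\Psi\;u .
\]
The translation is a function on untyped terms. It looks neither at the
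sort of $T$ nor at the indices of $M$.

\begin{lem}\label{lem:conv2}
Lemma~\ref{lem:conv} extends to case analyses and fixpoints.
\end{lem}

\begin{proof}
The new clauses are uniform, counting $\pi$ among the subterms of a
fixpoint, so only the new redexes at the root remain. For a case
analysis, (E2) gives $\tr{F_j}\,\ov\mu=\tr{F_j\,\mu}$. In the free
variant, $\tr F$ unfolds to $\lambda\tr\Xi.\tr N[\ov F]$, which is
convertible to $\tr{\lambda\Xi.N[F/f]}$. In the lazy variant, let
$F\,\sigma$ be a redex. Its recursive argument and the translation of
that argument are both constructor applications, so $\tr F\,\ov\sigma$
unfolds whatever the side. By (E2), $\fold$ then computes to the
identity. This leaves $\tr N[\ov F][\ov\sigma]$, which is convertible to
$\tr{(\lambda\Xi.N[F/f])\,\sigma}$.
\end{proof}

\begin{lem}[Guard]\label{lem:guard}
If $N$ is $V$-guarded for $(f,x,I)$, then $\tr N$ is $V^\flat$-guarded
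for $(f_R,x^\flat,I^\flat)$, where $\flat$ is the side of $\elim_I$.
\end{lem}

\begin{proof}
Source terms and their primed copies do not contain $f_R$, so they are
guarded. We proceed by induction on the guard rules.

For (G1), the variable case is clear. In the other cases $\tr N$ is built
from terms without $f_R$ and from translations of guarded subterms. It is
built by term formers, by eliminators, and by substitutions for locally
bound variables, all of which preserve guardedness. For (G2), we have
$\tr{f\,\sigma}=f_R\,\ov\sigma$. If the last term $M$ of $\sigma$ has
head $z\in V$, the argument in the position of $x^\flat$ is $M^\flat$,
which has head $z^\flat$. For (G3), the analyzed term $M$ has a head
$z\in V\cup\{x\}$, so $M^\flat$ has head $z^\flat$. The branches become
$\lambda\tr{Z_j}.\tr{N_j}$, and (E3) applies.
\end{proof}

\begin{thm}[Abstraction with inductive definitions]\label{thm:ind}
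The following hold for $\vdash_0$, in the free and in the lazy variant.
\begin{enumerate}
\item If $\Ind^p(I:A,\,(c_j:C_j)_j)$ is valid, so is
  $\Ind^{3p}(\tr I:\tr A\,I\,I,\,(\tr{c_j}:\tr{C_j}\,c_j\,c_j)_j)$.
\item If $\Gamma\vdash A:B$, then in the context $\tr\Gamma$ we have
  $A:B$, $A':B'$ and $\tr A:\tr B\,A\,A'$.
\end{enumerate}
\end{thm}

\begin{proof}
We follow the order in which definitions are declared. Assuming item~2
for the definitions before $I$, we prove item~1 for $I$, choose an
eliminator, and prove item~2 with $I$ included. Only the middle step
depends on the choice of $\vdash_0$.

\smallskip\noindent\emph{Item 1.}
Apply~\eqref{eq:rel} to the judgments that make $I$ valid, in which $I$
is a variable. Substitute the constant $I$ for the variables $I$ and
$I'$, and rename $I_R$ to $\tr I$. This shows that $\tr A\,I\,I$ and the
$\tr{C_j}\,c_j\,c_j$ are types, and that
\[
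  \tr I:\tr A\,I\,I,\;\tr\Pi\;\vdash\;
  \tr{\forall Z_j.\,I\,\Pi\,\gamma_j}\,(c_j\,\Pi)\,(c_j\,\Pi'):\Prop .
\]
After reduction, this is the typing condition for~\eqref{eq:ind}. In the
same way:
\begin{equation}\label{eq:sorts}
  \text{if the type of $z\in Z_j$ has sort $t$, those of $z,z',z_R$ have
  sorts $t,t,\hat t$.}
\end{equation}
In $\tr{Z_j}$, the name $\tr I$ occurs only in the type of $z_R$ for a
recursive $z:\forall\Theta.\,I\,\pi\,\gamma$. That type is convertible to
$\forall\tr\Theta.\,\tr I\,\ov\pi\,\ov\gamma\,(z\,\Theta)\,(z'\,\Theta')$.
So $\tr I$ is strictly positive, and
$\rec(\tr{Z_j})=\{z_R\mid z\in\rec(Z_j)\}$.

\smallskip\noindent\emph{The eliminator.}
Take $\case_{\tr I}(M_3;\pi;P;\vec H)$, with the side $M^\flat=\tr M$. We
call it the \emph{primitive} eliminator. Since $I$ does not admit large
elimination, (E1) is \textsc{(Case)} into $\Prop$. Condition (E2) is the
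reduction rule, and (E3) consists of (G1) and (G3).

\smallskip\noindent\emph{Item 2.}
We continue the induction of Theorem~\ref{thm:core}. The axioms for $I$
and $c_j$ translate to those for $\tr I$ and $\tr{c_j}$.

For \textsc{(Case)}, the induction hypothesis and~\eqref{eq:prod} give
\begin{align*}
  \tr M&:\tr I\,\ov\pi\,\ov\gamma\,M\,M',\\
  \tr T&:\forall\tr\Delta.\;T\,\Delta\to T'\,\Delta'\to\hat r,\\
  \tr{F_j}&:\forall\tr{Z_j}.\;
     \tr T\,\ov{\delta_j}\,(F_j\,Z_j)\,(F_j'\,Z_j').
\end{align*}
Hence $P:\forall\tr\Delta.\hat r$. The two case analyses in
$P\,\ov{\delta_j}$ reduce to $F_j\,Z_j$ and $F_j'\,Z_j'$, so
$\tr{F_j}:\forall\tr{Z_j}.\,P\,\ov{\delta_j}$. Either $\hat r=\Prop$ or
$I$ admits large elimination. So (E1) gives the translated term the type
$P\,\ov\gamma\,\ov M$, which reduces to the expected type.

For \textsc{(Fix)}, the first premise gives $U,W:\hat r$. Applying $\rho$
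to the induction hypothesis for the second premise gives
\[
  \tr\Gamma,\;f_R:\forall\tr\Xi.W,\;\tr\Xi\;\vdash\;\tr N\rho:U .
\]
The body $\fold(\tr N\rho)$ is guarded by Lemma~\ref{lem:guard}, since
neither $\rho$ nor $\fold$ introduces $f_R$. If this body has type $W$,
then \textsc{(Fix)} gives $\tr F:\forall\tr\Xi.W$, which is the expected
type by~\eqref{eq:prod}. In the free variant $U\equiv W$, and we are
done.

In the lazy variant, (R1) lets us abstract $U\to W$ over $\tr\Psi$ and
then over $\tr\Delta$. By (R2), (E1) allows the sort of the result.
Substituting $\ov{\delta_j}$ for $\tr\Delta$ turns $x$ and $x'$ into
constructor applications, so $F$ and $F'$ unfold and
$U[\ov{\delta_j}]\equiv W[\ov{\delta_j}]$. The identity branches are
therefore well typed, and the body has type $W$. Finally, $\tr F$ is
regular. Indeed $\tr\Xi$ is $\tr\Phi$ followed by an interleaving of
$\tr\Delta$ with $\tr\Psi$, which is also an interleaving of $\Delta$
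with the remaining declarations. This is (R1) for either side. For (R2),
it suffices that $I^\flat$ admit large elimination whenever $I$ does.
This is vacuous here, and will hold for the eliminators chosen in
Theorem~\ref{thm:main}.
\end{proof}

\subsection{Allowing large elimination}

We now work in $\vdash_1$, where all that is missing is an eliminator.

\begin{lem}[Derived eliminator]\label{lem:key}
Let $I$ be a small definition in $\Set$ such that $\tr I$ is valid
and~\eqref{eq:sorts} holds. After declaring finitely many singletons,
$\tr I$ has an eliminator with the side $M^\flat=M$.
\end{lem}

\begin{proof}
We work over the context formed by $\tr\Pi$ and by variables $P$ and
$H_j$ typed as in (E1), and we omit the parameters of case analyses. A
term is \emph{index-free} if no variable of $\tr Y$ is free in it. Our
aim is an index-free term $E:P\,\tr\Delta$ in the context
$\tr\Delta=(\tr Y,a,a',a_R)$.

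Reorder $\tr{Z_j}$ as $Z_j,Z_j',Z_j^R$. By smallness
and~\eqref{eq:sorts}, the types in $Z_j^R$ are propositions. The
following nonrecursive definitions, which have $\tr\Pi$ as implicit first
parameters, are therefore singletons:
\begin{itemize}
\item for all $j$ and $l$, a proposition $R_{jl}\,Z_j\,Z_l'$ with
  parameters $Z_j,Z_l'$. It has no constructor if $j\neq l$, and one
  constructor $r_j:\forall Z_j\,Z_j'\,Z_j^R.\;R_{jj}\,Z_j\,Z_j'$ if
  $j=l$;
\item the equality $\Id\,\sigma\,\tau$ of two instances of $\tr\Delta$,
  with parameters $\sigma$, indices $\tau$, and constructor
  $\refl\,\sigma:\Id\,\sigma\,\sigma$.
\end{itemize}
These definitions and $I$ may be eliminated into every sort. We shall
eliminate $\tr I$ only into $\Prop$.

\smallskip\noindent\emph{Step 1: encode.}
Let $X$ be an index-free type in the context $\Delta,\Delta'$, and let
$u_{jl}:X[\delta_j,\delta_l']$ in the context $Z_j,Z_l'$. Then
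\[
  \both(X;u_{jl})=
  \case_I\Big(a;\;\lambda\Delta.X;\;\big(\lambda Z_j.\,
    \case_I(a';\;\lambda\Delta'.X[\delta_j];\;(\lambda Z_l'.\,u_{jl})_l)
  \big)_j\Big)
\]
is index-free and has type $X$. It reduces to $u_{jl}$ when
$\delta_j,\delta_l'$ are substituted for $\Delta,\Delta'$. Define
\begin{align*}
  C&=\both(\Prop;\;R_{jl}\,Z_j\,Z_l')&&:\Prop,\\
  q&=\case_{\tr I}\big(a_R;\;\lambda\tr\Delta.C;\;
      (\lambda\tr{Z_j}.\,r_j\,Z_j\,Z_j'\,Z_j^R)_j\big)&&:C .
\end{align*}
Let $\Omega=(\Delta,\Delta',w:C)$. In the context $\tr{Z_j}$, this
telescope has the instance
$\omega_j=(\delta_j,\;\delta_j',\;r_j\,Z_j\,Z_j'\,Z_j^R)$.

\smallskip\noindent\emph{Step 2: define by cases on $\Omega$.}
We claim that for any telescope $\Theta$, and any instances
$\theta_j:\Theta$ in the contexts $\tr{Z_j}$, there is an index-free
instance $\tau:\Theta$ in the context $\Omega$ such that
$\tau[\omega_j]\equiv\theta_j$ for all $j$.

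We build $\tau$ one term at a time. Suppose it is built for $\Theta$, and
extend $\Theta$ by a type $A$, with prescribed values $u_j:A[\theta_j]$.
The type $X=A[\tau]$ is index-free, and $u_j:X[\omega_j]$ by conversion.
The next term is
\[
  \both\Big(\forall w:C.X;\;\;\lambda w:R_{jl}\,Z_j\,Z_l'.\;
    \case_{R_{jl}}\big(w;\;\lambda w.X[\delta_j,\delta_l'];\;
      \lambda Z_j^R.\,u_j\big)\Big)\;w ,
\]
where the branch $\lambda Z_j^R.u_j$ is present only if $j=l$. It has
type $X$, because $C[\delta_j,\delta_l']\equiv R_{jl}\,Z_j\,Z_l'$. It is
index-free, and it reduces to $u_j$ at $\omega_j$. This proves the claim.

\smallskip\noindent\emph{Step 3: rebuild and transport.}
Apply the claim to a fresh copy $\Theta$ of
$(\tr\Delta,\;h:P\,\tr\Delta)$, with
$\theta_j=(\ov{\delta_j},\;H_j\,\tr{Z_j})$, and substitute $q$ for $w$ in
the result. In the context $\tr\Delta$, we obtain an instance
$d:\tr\Delta$ and a term $b:P\,d$, both index-free. Since
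$q[\ov{\delta_j}]$ reduces to the last term of $\omega_j$,
\[
  d[\ov{\delta_j}]\equiv\ov{\delta_j},\qquad
  b[\ov{\delta_j}]\equiv H_j\,\tr{Z_j}.
\]
By the first equation, reflexivity proves each branch of the term $e$
below, and we conclude by transport:
\begin{align*}
  e&=\case_{\tr I}\big(a_R;\;\lambda\tr\Delta.\,\Id\,d\,\tr\Delta;\;
      (\lambda\tr{Z_j}.\,\refl\,\ov{\delta_j})_j\big)
      &&:\Id\,d\,\tr\Delta,\\
  E&=\case_{\Id}\big(e;\;\lambda\Delta^*\,(e^*:\Id\,d\,\Delta^*).\,
      P\,\Delta^*;\;b\big)&&:P\,\tr\Delta .
\end{align*}
In $e$, the binder $\lambda\tr\Delta$ captures the variables $a,a',a_R$
of $d$. In $E$, the telescope $\Delta^*$ is a fresh copy of $\tr\Delta$.

\smallskip\noindent\emph{Verification.}
Define $\elim_I(M_1,M_2,M_3;\pi;P;\vec H)$ by substituting its arguments
for $a,a',a_R,\tr\Pi,P,\vec H$ in $E$, and by contracting
$H_j\,\tr{Z_j}$ to $N_j$ whenever $H_j$ has the form
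$\lambda\tr{Z_j}.N_j$. The term $E$ does not depend on the sort $t$, and
the operation is uniform.

For (E1), substitute the instance $(\gamma,M_1,M_2,M_3)$ for $\tr\Delta$.
The list $\gamma$ leaves no trace in $E$, which is index-free, and the
contractions preserve typing. For (E2), when $a,a',a_R$ are replaced by
$\ov{c_j\,\pi_0\,\mu}$, the term $e$ reduces to an application of
$\refl$. So $E$ reduces to $b$, and then to $H_j\,\ov\mu$. None of these
steps inspects the parameters $\pi_0$. The first half of (E3) holds
because substitution and reduction preserve guardedness. For the second
half, $H_j$ occurs in $E$ exactly once, as $H_j\,\tr{Z_j}$, under the
branch $\lambda Z_j$ of the outermost case analysis of $b$. This case
analysis is on $a$, which becomes $M=M^\flat$, so (G3) applies to it.
\end{proof}

\begin{thm}[Abstraction with large elimination]\label{thm:main}
Both items of Theorem~\ref{thm:ind} hold for $\vdash_1$, in the free and
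in the lazy variant.
\end{thm}

\begin{proof}
Only the choice of the eliminator changes. If $I$ does not admit large
elimination, we keep the primitive one. If $I$ is a singleton, so is
$\tr I$ by~\eqref{eq:sorts}, and the primitive eliminator satisfies (E1)
at every sort. Otherwise $I$ is a small definition in $\Set$, and we use
Lemma~\ref{lem:key}, declaring its singletons along with $\tr I$. In each
case, $I^\flat$ admits large elimination whenever $I$ does.
\end{proof}

\section{An example: functions of variable arity}\label{sec:example}

For $I=\Nat$, the proposition $C$ is trivial at $(0,0)$, holds a proof of
$\tr\Nat\,m\,m'$ at $(\Succ\,m,\Succ\,m')$, and is empty at the other
pairs of constructors. The list $d$ rebuilds the two numbers and the
proof that they are related. Given $\alpha,\beta:\Set_0$, consider the
regular fixpoint
\[
  T=\big(\fix\ f\,(n:\Nat):\Set_0:=
     \case_{\Nat}(n;\;\lambda n.\Set_0;\;\beta,\;\lambda m.\,\alpha\to f\,m)\big),
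\]
which computes the type of $n$-ary functions from $\alpha$ to $\beta$. By
Theorem~\ref{thm:main}, $\tr T\,\ov n$ has type
$T\,n\to T'\,n'\to\Prop$, and by Lemma~\ref{lem:conv2},
\[
  \tr T\,\ov0\equiv\beta_R,\qquad
  \tr T\,\ov{\Succ\,m}\;g\,g'\equiv
  \forall\tr{y:\alpha}.\;\tr T\,\ov m\,(g\,y)\,(g'\,y').
\]
This example shows why an eliminator has a side. In the translated call
$f_R\,m\,m'\,m_R$, the variable $m$ comes from a case analysis on $n$,
but $m_R$ does not come directly from one on $n_R$. The recursion must
therefore be on $n$.

\section{Related works and discussion}\label{sec:related}

The translation of pure terms and the inductive relations $\tr I$ come
from Bernardy, Jansson and Paterson~\cite{BJP10,BJP12}. The calculus, the
statement of the theorem, the return predicate $P$ and the idea of
analyzing both $M$ and $M'$ are due to Keller and Lasson~\cite{KL}. For
$\vdash_0$ in the free variant, our translation is theirs. For large
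eliminations they propose a second translation, supported by inversion
and discrimination lemmas, and describe it on a nonrecursive type without
indices. Here there is one translation. The term $q$ replaces all those
lemmas, and the equation $e$ accounts for indices and dependent return
types at once.

The closest later work is that of Anand and Morrisett~\cite{AM}. They
follow the deductive style of~\cite{BJP12}, in which the relation of a
data type is a recursive function. They repair it for indexed families by
adding equality constraints, and adapt the translations of pattern
matching and fixpoints accordingly. They keep the inductive style for
propositions, and our two sides mirror this division. Our proposition $C$
resembles one layer of their relation. However, it is not recursive,
carries no constraint on indices, and is invisible outside
Lemma~\ref{lem:key}.

That lemma adapts familiar techniques. Computing a proposition by a
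double case analysis is the basis of no-confusion
principles~\cite{MGM} and of the encode--decode
method~\cite[Sections~2.12--2.13]{HoTT}; our equation $e$ says that
decoding undoes encoding. Inversion without equations, by means of a
computed return predicate, is the idea of small inversions~\cite{MS}.
Gilbert \emph{et al.}~\cite{GCST} also exploit the fact that the indices
of a proposition may determine its constructor.

The gap between a fixpoint and its unfolding is known to implementers.
The \textsf{paramcoq} plugin~\cite{paramcoq} bridges it with an unfolding
equation, which may be left to the user as a proof obligation. Our $\fold$
performs the corresponding case analysis directly, with the eliminator
already at hand.

\section{Conclusion}

The abstraction theorem for \cicr uses case analysis on $\tr I$ only
through a typing rule, a computation rule and a guard rule. When the
primitive construct is too weak, a derived one satisfies all three.
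Smallness serves to make the propositions $R_{jl}$ singletons. We leave
open whether irregular fixpoints are provably parametric under lazy
reduction, the term $G$ of Section~\ref{sec:why} being a first test.

\end{document}
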